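# Exponential decay of correlations for Coulomb gases and Laughlin states on cylinders of any width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-component plasma in a long tube is known to break translation symmetry at every temperature. Exponential decay of its correlations has been established only in solvable cases or for thin tubes. We prove it for every temperature, every density and every closed cross-section, together with exponential convergence to the thermodynamic limit and analyticity of the free energy. The proof views the gas as a Feynman–Kac semigroup with infinite memory, which we study through a Lyapunov function, a principal eigenfunction and an $h$-transform. As applications, we show that Laughlin's state clusters exponentially on cylinders of every radius, and that the broken symmetry is visible in the one-particle density for all radii outside a discrete set.

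**Key words:** Coulomb gas; Laughlin state; Feynman–Kac semigroup; spectral gap; decay of correlations.

## 1 Introduction

The one-component plasma, or jellium, consists of identical point charges in a uniform neutralizing background. In two dimensions it also describes the modulus of Laughlin's wave function for the fractional quantum Hall effect [15]. The gas is expected to screen the Coulomb force, so that distant regions become nearly independent. Outside perturbative or solvable regimes this is hard to prove, even when the system is extended in a single direction.

On the line, ordering the particles turns the gas into a Markov chain, and the model is well understood [2, 4, 5, 14]. On a cylinder the Markov property is lost. The inverse temperature $\beta=2$ is solvable [7], and other even values were studied in [19]. For general tubes and temperatures, Aizenman, Jansen and Jung [1] proved that infinite volume limit points break translation symmetry. Their argument gives neither convergence nor a rate of decay of correlations. It also leaves aside whether the one-particle density detects the broken symmetry.

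More is known for Laughlin's state, which has an algebraic renewal structure. Jansen, Lieb and Seiler [11] used it to construct a periodic limit on thin cylinders. Jansen [10] extended this to all radii, without a rate. Schraven and Warzel [20] proved exponential clustering on thin cylinders. To the best of our knowledge, exponential decay on cylinders of arbitrary radius has remained open, both for the plasma and for Laughlin's state.

In this paper we settle both questions by following the scheme of Ferré, Rousset and Stoltz [8] for non-conservative semigroups. In that scheme, a Lyapunov condition controls the essential spectrum, the Krein–Rutman theorem provides an eigenfunction $h$, and the $h$-transform reduces the problem to a Markov one. Their theorem does not apply directly, because our kernel remembers all previous particles and so satisfies no minorization or strong Feller condition. We replace these conditions by a loss of memory estimate, in the tradition of Ruelle [18] and Hennion [9]; see also [6] for unbounded spins. The main new ingredient is a Lyapunov function that controls both the accumulation of charge and the memory.

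Let us describe the results for the cylinder of radius one. The points $z_j=X_j+iy_j$, $1\le j\le N$, have density proportional to
$$\prod_{j<k}|e^{z_j}-e^{z_k}|^{\beta}\prod_j e^{-\beta X_j^2/(2\lambda)},$$
where $1/\lambda$ is the number of particles per unit length. Thick cylinders correspond to small $\lambda$. For all $\beta,\lambda>0$, we show that observables $F,G$ bounded by one and separated by an axial distance $d$ satisfy
$$|\mathrm{Cov}_N(F,G)|\le Ce^{-\kappa d},$$
uniformly in $N$. We also show that the suitably normalized partition function satisfies $Z_N=c\Lambda^N(1+O(e^{-\kappa N}))$, where $\Lambda$ is analytic in $(\beta,\lambda)$. The second estimate leads to exponential clustering of all observables in Laughlin's state.

Section 2 presents the results for a general class of ordered particle systems. Section 3 applies them to Coulomb gases and Laughlin states, and Section 4 discusses their limits. The appendices recall the functional analysis we use and prove the lemmas.

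## 2 Results

### 2.1 Framework

Let $M$ be a compact metric space carrying a probability measure $dy$ with full support. Set $S=\mathbb R\times M$, with elements $\sigma=(u,y)$ and measure $d\sigma=du\,dy$. Particle $j$ is described by $\sigma_j\in S$ and has axial position $x_j=j+u_j$.

Fix $a>0$, a pair weight $w:[0,\infty)\times M^2\to[0,\infty)$, and measurable boundary weights $b_\pm:S\to[0,1]$ with positive integrals. We study the probability measure $\mathbb P_N$ on $S^N$ with density
$$\frac1{Z_N}\,b_-(\sigma_1)b_+(\sigma_N)\,\mathbf 1_{\{x_1\le\dots\le x_N\}}\prod_je^{-au_j^2}\prod_{j<k}w(x_k-x_j,y_j,y_k).\tag{1}$$

**Assumption 1 (Regularity and positivity).** The function $w$ is continuous, and $w(x,y,y')>0$ for $x>0$.

**Assumption 2 (Decay).** There are $c_w,\mu>0$ such that $|w(x,y,y')-1|\le c_we^{-\mu x}$ for all $x\ge0$ and $y,y'\in M$.

No smallness is required of $c_w$, $1/\mu$ or $1/a$. Below, $C$ and $\kappa$ denote positive constants, independent of $N$, which may change from line to line.

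We build (1) by adding particles from left to right. Adjoin to $S$ a point $\partial$, meaning "no particle", at which $u=-\infty$. Its basic neighbourhoods are the sets $\{u<-t\}$. The state space $\mathcal X$ consists of the sequences $\omega=(\sigma^0,\sigma^1,\dots)$ in $S\cup\{\partial\}$ such that $u^j-j$ is non-increasing and
$$U(\omega):=\sum_{j\ge0}(u^j-j/2)^+<\infty.$$
Here $\sigma^j=(u^j,y^j)$ is the particle added $j$ steps ago, and $u^j-j$ is its position relative to the current lattice site.

The sets $K_L=\{U\le L\}$ are compact in the product topology, since they are closed subsets of $\prod_j\{u^j\le L+j/2\}$. We call a function on $\mathcal X$ *continuous* if it is continuous on each $K_L$. We write $\varnothing=(\partial,\partial,\dots)$, and we let $\pi_k\omega$ be obtained from $\omega$ by replacing $\sigma^j$ with $\partial$ for all $j\ge k$. Note that $U(\pi_k\omega)\le U(\omega)$.

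A new particle $\sigma=(u,y)$ is *admissible* if $u\ge u^0-1$. It then produces the state $\omega\sigma=(\sigma,\sigma^0,\sigma^1,\dots)$. With $d_j=1+u-u^j+j$, define
$$q(\omega,\sigma)=\mathbf 1_{\{u\ge u^0-1\}}\,e^{-au^2}\prod_{j:\,\sigma^j\neq\partial}w(d_j,y^j,y),\qquad Qf(\omega)=\int_Sq(\omega,\sigma)f(\omega\sigma)\,d\sigma.$$
For $\mathbf s=(\sigma_1,\dots,\sigma_n)$, put $\omega\mathbf s=\omega\sigma_1\cdots\sigma_n$, and let $q_n(\omega,\mathbf s)$ be the product of the $n$ successive weights. For a bounded measurable function $H$ on $S^n$, set
$$Q^Hf(\omega)=\int_{S^n}q_n(\omega,\mathbf s)H(\mathbf s)f(\omega\mathbf s)\,d\mathbf s.$$
Thus $Q^H=Q^n$ when $H=1$, and the density (1) equals $b_-b_+\,q_N(\varnothing,\cdot)/Z_N$.

### 2.2 Stability of the semigroup

Assumptions 1 and 2 are in force throughout this section. Set $\theta_0=e^{-\mu/2}$. The first lemma is proved in Appendix B.

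**Lemma 1.** *There is $\alpha>0$ such that $W=e^{\alpha U}$ satisfies, for all $\omega\in\mathcal X$, all admissible $\sigma$ and all $k\ge1$,*
$$|q(\omega,\sigma)|\,W(\omega\sigma)\le Ce^{-au^2/2}\,W(\omega),\tag{2}$$
$$|q(\omega,\sigma)-q(\pi_k\omega,\sigma)|\,W(\omega\sigma)\le C\theta_0^k\,e^{-au^2/2}\,W(\omega).\tag{3}$$
*Moreover, there are constants $C_L<\infty$ and $\gamma_L$, with $\gamma_L\to0$ as $L\to\infty$, such that*
$$QW\le\gamma_LW+C_L\mathbf 1_{K_L}.\tag{4}$$

Inequality (4) is the Lyapunov condition of [8]. A cluster of particles can multiply the weight of a new one by a factor exponential in the size of the cluster. However, the ordering forces many particles of a large cluster to contribute to $U$, unless the next particle pays a large Gaussian penalty. These contributions decrease at each step, which compensates for the factor.

Inequality (3) dictates the choice of function space. Fix $\theta\in(\theta_0,1)$ and define
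$$\|f\|_W=\sup_{\mathcal X}\frac{|f|}W,\qquad [f]_\theta=\sup_{k\ge1}\theta^{-k}\|f-f\circ\pi_k\|_W.$$
Let $\mathcal B$ be the Banach space of continuous complex functions with $\|f\|:=\|f\|_W+[f]_\theta<\infty$. The next two lemmas are proved in Appendices C and D.

**Lemma 2.** *The operator $Q$ is bounded on $\mathcal B$. Its spectral radius $\Lambda$ is positive, and its essential spectral radius is at most $\theta\Lambda$. There is $h\in\mathcal B$, positive everywhere, with $Qh=\Lambda h$ and $\|h\|_W=1$.*

**Lemma 3.** *The operator $Q_h\phi=(\Lambda h)^{-1}Q(h\phi)$ is Markov, with Lyapunov function $W/h$. Uniformly in $n$ and in $H:S^n\to\mathbb C$,*
$$Q^nW\le C\Lambda^nW,\qquad\|Q^Hf\|\le C\Lambda^n\|H\|_\infty\|f\|.\tag{5}$$
*There is a continuous linear form $\nu$ on $\mathcal B$ such that*
$$\|\Lambda^{-n}Q^nf-\nu(f)h\|\le Ce^{-\kappa n}\|f\|.\tag{6}$$
*Finally, $\nu(f)>0$ whenever $f\ge0$ and $f\neq0$.*

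These estimates give our main result.

**Theorem 1.** *There are $\Lambda>0$ and a stationary law $\mathbb P_\infty$ on $S^{\mathbb Z}$, both independent of $b_\pm$, and constants $c,C,\kappa,N_0>0$, such that the following holds for $N\ge N_0$.*

*(a) $|\Lambda^{-N}Z_N-c|\le Ce^{-\kappa N}$.*

*(b) If $|H|\le1$ on $S^m$ and $1\le j<N-m$, then*
$$\big|\mathbb E_NH(\sigma_{j+1},\dots,\sigma_{j+m})-\mathbb E_\infty H(\sigma_1,\dots,\sigma_m)\big|\le Ce^{-\kappa\min(j,N-j-m)}.$$

*(c) If $F$ and $G$ are bounded by one and depend respectively on $(\sigma_i)_{i\le j}$ and $(\sigma_i)_{i>j+n}$, then $|\mathrm{Cov}_N(F,G)|\le Ce^{-\kappa n}$.*

*(d) $\mathbb P_N(|u_j|\ge t)\le Ce^{-at^2/4}$ for all $j$ and all $t\ge0$.*

*Statements (c) and (d) also hold for $N=\infty$.*

*Proof.* Write $T=Q/\Lambda$, and $T_H=\Lambda^{-m}Q^H$ for $H$ defined on $S^m$. Let $F,G$ be as in (c), with $j\ge1$ and $j+n<N$; otherwise one of them is constant. By (5) and (6),
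$$\Lambda^{-N}Z_N\mathbb E_N[FG]=\big(T_{b_-F}\,T^n\,T_{Gb_+}1\big)(\varnothing)=(T_{b_-F}h)(\varnothing)\;\nu(T_{Gb_+}1)+O(e^{-\kappa n}).\tag{7}$$
Taking $F=G=1$, $j=1$ and $n=N-2$ gives (a), with
$$c=(T_{b_-}h)(\varnothing)\,\nu(T_{b_+}1).$$
This constant is positive by Lemmas 2 and 3. Hence $Z_N\ge c\Lambda^N/2$ for large $N$.

The main term in (7) is the product of a bounded functional of $F$ and a bounded functional of $G$. Applying (7) to the pairs $(F,G)$, $(F,1)$, $(1,G)$ and $(1,1)$ therefore proves (c).

For $H$ as in (b), we have
$$\Lambda^{-N}Z_N\mathbb E_N[H]=\big(T_{b_-}T^{j-1}T_HT^{N-j-m-1}T_{b_+}1\big)(\varnothing).$$
Using (6) twice, and then (a), we obtain
$$\mathbb E_N[H]=\nu(T_Hh)+O\big(e^{-\kappa\min(j,N-j-m)}\big).$$
So the marginals converge in total variation, and their limits are consistent and shift invariant. Kolmogorov's theorem provides a stationary law $\mathbb P_\infty$ with
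$$\mathbb E_\infty[H]=\nu(T_Hh).\tag{8}$$
This proves (b).

For (d), use $b_\pm\le1\le W$. Integrate out the last $N-j$ particles with (5), particle $j$ with (2), and the first $j-1$ particles with (5). This gives
$$Z_N\mathbb P_N(|u_j|\ge t)\le C\Lambda^N\int_{|u|\ge t}e^{-au^2/2}\,du.$$
Finally, (c) and (d) pass to $N=\infty$ by (b) and approximation by functions of finitely many coordinates. ∎

The labels are not observable, so we restate the result for the point process $\eta=\sum_j\delta_{(x_j,y_j)}$.

**Corollary 1.** *Let $N_0\le N\le\infty$. If $F$ and $G$ are bounded by one and depend on the restrictions of $\eta$ to $\{x\le t\}$ and $\{x\ge t+d\}$, then*
$$|\mathrm{Cov}_N(F,G)|\le Ce^{-\kappa d}.$$
*For finite $N$, the laws under $\mathbb P_N$ and $\mathbb P_\infty$ of the restriction of $\eta$ to $\{d\le x\le N-d\}$ are within $Ce^{-\kappa d}$ in total variation.*

*Proof.* Let $F'$ be $F$ evaluated on the particles with labels at most $t+d/3$. If $F\ne F'$, the ordering shows that the smallest label $i>t+d/3$ satisfies $x_i\le t$, so that $u_i\le-d/3$. By Theorem 1(d), this has probability at most $Ce^{-ad^2/36}$. In the same way we may evaluate $G$ on the labels at least $t+2d/3$. Theorem 1(c) then gives the first claim.

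For the second claim, let $j=\lfloor d/2\rfloor$. Unless $|u_j|\ge d/2$ or $|u_{N-j}|\ge d/2$, all particles in the region have labels in $(j,N-j)$. We conclude with Theorem 1(b) and (d). ∎

### 2.3 Dependence on parameters

**Theorem 2.** *Let $(a_\tau,w_\tau)$ satisfy the assumptions of Section 2.1 for real $\tau$ near $\tau_0\in\mathbb R^r$. Suppose that $a_\tau$ and each value $w_\tau(x,y,y')$ extend holomorphically to a fixed complex neighbourhood of $\tau_0$. Suppose also that, on this neighbourhood, $w_\tau$ is continuous and satisfies Assumption 2 with uniform constants. Then $\Lambda$ and $\mathbb E_\infty[H]$ are real analytic near $\tau_0$, for every bounded measurable $H$ on $S^m$.*

*Proof.* Shrink the neighbourhood so that $\mathrm{Re}\,a_\tau\ge a_{\tau_0}/2$. The proofs of (2) and (3) apply to complex weights, with one function $W$ for all $\tau$. Step 1 of Appendix C, with absolute values and the bound $C^n$ in place of $\rho_n$, then shows that $Q_\tau$ and $Q_\tau^H$ are uniformly bounded on $\mathcal B$.

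By dominated convergence, $\tau\mapsto Q^H_\tau f(\omega)$ is holomorphic for all $f$ and $\omega$. Theorem A3 shows that both families are holomorphic in operator norm.

By (6), $\Lambda$ is a simple isolated eigenvalue that strictly dominates the rest of the spectrum. By Theorem A4, it depends holomorphically on $\tau$, as does its projection $\Pi f=\nu(f)h$. It remains to note that (8) reads $\mathbb E_\infty[H]=\Lambda^{-m}\,\mathrm{tr}(\Pi Q^H)$. ∎

## 3 Applications

### 3.1 Coulomb gases in tubes

Let $M$ be a closed connected Riemannian manifold of dimension at least one, with normalized volume $dy$. Let $\phi_k$, $k\ge1$, be the non-constant orthonormal eigenfunctions of $-\Delta_M$, with eigenvalues $0<\mu_1^2\le\mu_2^2\le\cdots$. The Coulomb kernel of $\mathbb R\times M$ is
$$g(X,y,y')=-\frac{|X|}2+V(|X|,y,y'),\qquad V(X,y,y')=\sum_{k\ge1}\frac{e^{-\mu_kX}}{2\mu_k}\phi_k(y)\phi_k(y').$$
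For $N$ charges at the points $(\lambda x_j,y_j)$, consider the energy
$$\mathcal H_N=\sum_{j<k}g\big(\lambda(x_k-x_j),y_j,y_k\big)+\frac\lambda2\sum_j\Big(x_j-\frac{N+1}2\Big)^2+\frac{\lambda N^3}{24}.$$
The *gas with walls* has density proportional to $e^{-\beta\mathcal H_N}$ with all $x_j\in[\frac12,N+\frac12]$. It is jellium with a uniform neutralizing background, as in [1]. The *gas without walls* has the same density with $x_j\in\mathbb R$. In both cases we label the particles from left to right.

**Theorem 3.** *For every such $M$ and all $\beta,\lambda>0$, the conclusions of Theorem 1 and Corollary 1 hold for the gas with or without walls. The limit $\mathbb P_\infty$ is the same in both cases. The free energy per particle and the expectations $\mathbb E_\infty[H]$ are real analytic in $\beta\in(0,\infty)$.*

*Proof.* We complete the square, as in [1, 4, 14]. For ordered positions, $\sum_{j<k}(x_k-x_j)=\sum_k(2k-N-1)x_k$. Hence
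$$\mathcal H_N=\frac\lambda2\sum_ju_j^2+\sum_{j<k}V\big(\lambda(x_k-x_j),y_j,y_k\big)+\frac{\lambda N}{24}.$$
The law is therefore (1), with
$$a=\beta\lambda/2,\qquad w(x,y,y')=e^{-\beta V(\lambda x,y,y')}.$$
The walls correspond to $b_-=\mathbf 1_{\{u\ge-1/2\}}$ and $b_+=\mathbf 1_{\{u\le1/2\}}$.

The kernel $g$ is a fundamental solution of the Laplacian in dimension at least two. It is thus smooth off the diagonal and tends to $+\infty$ at the diagonal. Weyl's law and the polynomial bound on $\|\phi_k\|_\infty$ give $|V|\le Ce^{-\mu_1X}$ for $X\ge1$. So Assumptions 1 and 2 hold. Continuity and Assumption 2 persist, locally uniformly, for complex $\beta$ with positive real part. Theorems 1 and 2 apply. ∎

### 3.2 The density wave on the cylinder

Now let $M=\mathbb R/2\pi\mathbb Z$. Summing the series for $V$ gives
$$w(x,y,y')=|1-e^{-\lambda x+i(y-y')}|^\beta.\tag{9}$$
By scaling, a cylinder of radius $R$ with $\varrho_0$ particles per unit area corresponds to $\lambda=1/(2\pi R^2\varrho_0)$.

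Let $\varrho(x)$ be the axial one-particle density under $\mathbb P_\infty$, that is, the density of the measure $\sum_j\mathrm{Law}(j+u_0)$. It is $1$-periodic.

**Theorem 4.** *On the cylinder, $\Lambda$ and $\mathbb E_\infty[H]$ are jointly real analytic in $(\beta,\lambda)\in(0,\infty)^2$. For each $\beta>0$, the smallest period of $\varrho$ is exactly one, except possibly for $\lambda$ in a bounded set with no accumulation point in $(0,\infty)$.*

*Proof.* **Step 1: Analyticity.** We have $w=\chi^{\beta/2}$, where
$$\chi=1-2e^{-\lambda x}\cos(y-y')+e^{-2\lambda x}=4e^{-\lambda x}\Big(\sinh^2\frac{\lambda x}2+\sin^2\frac{y-y'}2\Big).$$
Fix $\beta_0,\lambda_0>0$. There is $x_*$ such that $|\chi-1|\le3e^{-\lambda_0x/2}\le\frac12$ whenever $x\ge x_*$ and $\mathrm{Re}\,\lambda\ge\lambda_0/2$.

On $(0,x_*]$, the ratio $\sinh(\lambda x/2)/\sinh(\lambda_0x/2)$ tends uniformly to one as $\lambda\to\lambda_0$. Thus, for complex $\lambda$ near $\lambda_0$, we have $|\arg\chi|\le\pi/4$ everywhere, except at $x=0$, $y=y'$, where $\chi$ vanishes for all $\lambda$. The principal power $\chi^{\beta/2}$ therefore satisfies the hypotheses of Theorem 2 near $(\beta_0,\lambda_0)$.

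**Step 2: The thin limit.** Fix $\beta$, let $\lambda\ge1$ and take $b_\pm=1$. The constants in this step depend only on $\beta$. By (9),
$$(1-e^{-x})^\beta\le w\le\exp(\beta e^{-x}).$$
For an ordered configuration and $j<k$,
$$e^{-(x_k-x_j)}\le e^{-(k-j)/2}+\mathbf 1_{\{4|u_j|\ge k-j\}}+\mathbf 1_{\{4|u_k|\ge k-j\}}.$$
The sum over $j<k$ is at most $2N+8\sum_j|u_j|$. It follows that
$$Z_N\,\mathbb E_N\Big[e^{\frac a2\sum_ju_j^2}\Big]\le(Ca^{-1/2})^N.$$
Restricting the integral to $|u_j|\le\frac14$ gives $Z_N\ge(C^{-1}a^{-1/2})^N$. By Jensen's inequality, $N^{-1}\sum_j\mathbb E_N[u_j^2]\le C/a$. Theorem 1(b) then yields $\mathbb E_\infty[\min(u_0^2,1)]\le C/a$, which tends to zero as $\lambda\to\infty$.

**Step 3: Conclusion.** The Fourier coefficient
$$\int_0^1\varrho(x)e^{2\pi ix}\,dx=\mathbb E_\infty\big[e^{2\pi iu_0}\big]$$
is analytic in $\lambda$ and tends to one as $\lambda\to\infty$. Its zeros thus form a bounded set with no accumulation point in $(0,\infty)$. When it does not vanish, every period of $\varrho$ is an integer. ∎

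### 3.3 Laughlin states

Consider a cylinder of radius $R$, with coordinate $z=X+iY$ and magnetic length one. The lowest Landau level has the orthonormal basis
$$\psi_m(z)=c_R\exp\Big(\frac{mz}R-\frac{X^2}2-\frac{m^2}{2R^2}\Big),$$
where $c_R$ is a normalizing constant. The orbital $\psi_m$ is centred at $X=m/R$. For an integer $p\ge1$, Laughlin's function at filling $1/p$ is
$$\Psi_N=\frac{c_R^N}{\sqrt{N!}}\;e^{-\frac{p^2}{2R^2}\sum_{j=1}^N(j-1)^2}\prod_{j<k}\big(e^{z_k/R}-e^{z_j/R}\big)^p\prod_je^{-X_j^2/2}.$$
It is fermionic for odd $p$ and bosonic for even $p$. Through the occupation number basis, we view it as a vector in the tensor product of the Fock spaces of the orbitals $0\le m<pN$. We write $\langle\cdot\rangle_N$ for the expectation in the normalized state.

**Theorem 5.** *For every $p\ge1$ and every $R>0$ there are $C,\kappa>0$ with the following property. Let $0\le s<t\le N$ be integers. Let $A$ and $B$ be bounded operators acting on the tensor factors $m<ps$ and $m\ge pt$ respectively. Then*
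$$|\langle AB\rangle_N-\langle A\rangle_N\langle B\rangle_N|\le C\|A\|\|B\|\,e^{-\kappa(t-s)}.$$

For fermions, this covers even observables directly. It also covers pairs of odd ones, because the total particle number is fixed: the Jordan–Wigner string can be replaced, up to a sign, by the parity of the orbitals $m\ge pt$.

*Proof.* **Step 1: The norm.** Substitute $X_j=p(x_j-1)/R$ and $Y_j=Ry_j$, and order the particles. Then $|\Psi_N|^2$ becomes the gas (9) without walls, with $\beta=2p$ and $\lambda=p/R^2$. More precisely, $\|\Psi_N\|^2=c_0^NZ_N$ for a constant $c_0>0$. By Theorem 1(a), there are $r,v_\infty>0$ such that
$$v_N:=r^N\|\Psi_N\|^2=v_\infty+O(e^{-\kappa N}).\tag{10}$$
We set $v_0=1$. All $v_N$ are positive, so they are bounded above and away from zero.

**Step 2: The renewal structure.** We recall the argument of [11]. A configuration is given by its occupation numbers $(n_m)$, or by the list $m_1\le\dots\le m_N$ of occupied orbitals. Its amplitude in $\Psi_N$ is
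$$\mathfrak c_N(m_1,\dots,m_N)\prod_m(n_m!)^{-1/2}\exp\Big(\frac1{2R^2}\sum_j\big(m_j^2-p^2(j-1)^2\big)\Big),$$
where $\mathfrak c_N$ is the coefficient of $\prod_j\zeta_j^{m_j}$ in $\mathfrak D_N=\prod_{j<k}(\zeta_k-\zeta_j)^p$.

The part of $\mathfrak D_N$ of lowest degree in $\zeta_1,\dots,\zeta_k$ is
$$\mathfrak D_k(\zeta_1,\dots,\zeta_k)\,\mathfrak D_{N-k}(\zeta_{k+1},\dots,\zeta_N)\prod_{j>k}\zeta_j^{pk}.$$
So every configuration in the support of $\Psi_N$ satisfies
$$m_1+\dots+m_k\ge pk(k-1)/2.\tag{11}$$
In case of equality, $m_k<pk\le m_{k+1}$ and the amplitude factorizes. We then call $k$ a *cut*. Both $0$ and $N$ are always cuts.

Let $P_k$ project onto the configurations having exactly $k$ particles in the orbitals $m<pk$, with index sum $pk(k-1)/2$. If $\mathsf S$ denotes the shift by $p$ orbitals, the factorization reads
$$P_k\Psi_N=\Psi_k\otimes\mathsf S^k\Psi_{N-k}.\tag{12}$$
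The other cuts of such a configuration are the cuts of its two factors. Define
$$f_n=r^n\Big\|\prod_{0<k<n}(1-P_k)\Psi_n\Big\|^2.$$
By (12), $v_N=\sum_{n=1}^Nf_nv_{N-n}$, and $k<k'$ are consecutive cuts with probability $v_kf_{k'-k}v_{N-k'}/v_N$.

**Step 3: Exponential tails.** We use a classical argument from renewal theory [13]. In the unit disk,
$$\sum_{n\ge1}f_nz^n=1-\frac1{v(z)},\qquad v(z)=\sum_{n\ge0}v_nz^n.$$
By (10), $v(z)-v_\infty/(1-z)$ is holomorphic in a larger disk. Hence $1/v$ extends holomorphically near $z=1$. Since $f_n\ge0$, Pringsheim's theorem shows that the first series has radius of convergence greater than one, so $f_n\le Ce^{-\kappa n}$.

Consequently, a given block of $l$ consecutive integers in $[0,N]$ contains no cut with probability at most
$$C\sum_{n>l}nf_n\le Ce^{-\kappa l}.\tag{13}$$

**Step 4: Reduction to neutral observables.** Assume that $\|A\|,\|B\|\le1$ and that $d=t-s$ is large. Let $A_0$ keep those matrix elements of $A$ that preserve both the particle number and the index sum, and define $B_0$ likewise. These operators are averages of unitary conjugates of $A$ and $B$, so their norms are at most one.

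Split the integers of $[s,t]$ into three consecutive blocks of nearly equal length. Let $\Psi'$ be the projection of $\Psi_N/\|\Psi_N\|$ onto the configurations with a cut in each block. By (13), the discarded part has norm at most $Ce^{-\kappa d}$. We claim that
$$\langle\Psi',AB\Psi'\rangle=\langle\Psi',A_0B_0\Psi'\rangle.\tag{14}$$

To see this, introduce
$$\Theta_k(n)=\frac{pk(k+1)}2-\sum_{m<pk}(pk-m)n_m.$$
If $l$ particles occupy the orbitals $m<pk$, then (11) bounds the sum by $pkl-pl(l-1)/2$, which is at most $pk(k+1)/2$. So $\Theta_k\ge0$ on the support of $\Psi_N$, and $\Theta_k=0$ when $k$ is a cut.

A pair of configurations $n,n'$ contributes to the left side of (14) only if they agree on $ps\le m<pt$. For such a pair and $s\le k\le t$,
$$\Theta_k(n')-\Theta_k(n)=\delta_1-pk\,\delta_0,$$
where $\delta_0$ and $\delta_1$ are the differences of particle number and of index sum on $m<ps$. This affine function of $k$ is nonnegative at the cuts of $n$ in the two outer blocks. It is nonpositive at a cut of $n'$ in the middle block. It therefore vanishes identically, and $\delta_0=\delta_1=0$. The total number and the total index sum are fixed, so the differences on $m\ge pt$ vanish too. This proves (14), and hence
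$$\langle AB\rangle_N=\langle A_0B_0\rangle_N+O(e^{-\kappa d}).$$

**Step 5: Factorization.** The operators $A_0$ and $B_0$ commute with $P_k$ for $s\le k\le t$. Decompose $\Psi_N$ according to its first cut $k$ and its last cut $k'$ in $[s,t]$. By (12) and (13),
$$v_N\langle A_0B_0\rangle_N=\sum_{s\le k\le k'\le t}\ell_k(A)\,v_{k'-k}\,\ell'_{k'}(B)+O(e^{-\kappa d}).$$
Here $\ell_k(A)$ is $r^k$ times the quadratic form of $A_0$ at the vector $\prod_{s\le l<k}(1-P_l)\Psi_k$. Similarly, $\ell'_{k'}(B)$ is $r^{N-k'}$ times the quadratic form of $B_0$ at $\mathsf S^{k'}\prod_{0<l\le t-k'}(1-P_l)\Psi_{N-k'}$.

We have $|\ell_s(A)|\le v_s$ and, for $k>s$, $|\ell_k(A)|\le\sum_{l<s}v_lf_{k-l}$. Arguing in the same way on the right gives
$$|\ell_k(A)|\le Ce^{-\kappa(k-s)},\qquad|\ell'_{k'}(B)|\le Ce^{-\kappa(t-k')}.$$
By these bounds and (10), replacing $v_{k'-k}$ by $v_\infty$ and dropping the condition $k\le k'$ costs at most $Cd^2e^{-\kappa d}$. After decreasing $\kappa$,
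$$\langle AB\rangle_N=\frac{v_\infty}{v_N}\Big(\sum_{k=s}^t\ell_k(A)\Big)\Big(\sum_{k'=s}^t\ell'_{k'}(B)\Big)+O(e^{-\kappa d}).$$
Both sums are bounded. Applying this formula to $(A,B)$, $(A,1)$, $(1,B)$ and $(1,1)$ completes the proof. ∎

Theorem 4 applies to these states as well. For all radii outside a discrete set, the limiting one-particle density has smallest axial period $p/R$, which is $p$ times the spacing of the orbitals. This was proved in [11] for thin cylinders.

## 4 Discussion

The earlier results on Laughlin's state start from the renewal structure and estimate the weights $f_n$, for which exponential bounds were available on thin cylinders [11, 20]. We proceed in the opposite direction. The Feynman–Kac semigroup gives the asymptotics of the norm at any temperature, and the bound on $f_n$ follows. The Lyapunov condition comes from the weight itself, as in the Diffusion Monte Carlo example of [8].

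Our rate $\kappa$ is obtained by a compactness argument, and we have no control on it as the cross-section grows. The results therefore say nothing about screening or crystallization in the whole plane. They also do not imply a spectral gap for the Hamiltonians having Laughlin's function as a ground state. Finally, we do not know whether the exceptional set in Theorem 4 is empty in general.

## Appendix A. Useful theorems

For a bounded operator $T$ on a Banach space, let $r(T)$ be its spectral radius. Its essential spectral radius is
$$r_e(T)=\lim_{n\to\infty}\big(\inf\{\|T^n-T'\|:T'\text{ compact}\}\big)^{1/n}.$$

**Theorem A1** [16]. *For every $\varepsilon>0$, the spectrum of $T$ in $\{|z|\ge r_e(T)+\varepsilon\}$ consists of finitely many isolated eigenvalues, each of finite algebraic multiplicity.*

**Theorem A2 (Krein–Rutman)** [17]. *Let $T$ act on a real Banach space and preserve a closed convex cone $\mathbb K$, with $\mathbb K\cap-\mathbb K=\{0\}$ and $\mathbb K-\mathbb K$ dense. If $r_e(T)<r(T)$, then $r(T)$ is an eigenvalue with an eigenvector in $\mathbb K$.*

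**Theorem A3** [3]. *A locally bounded function with values in a Banach space is holomorphic if its compositions with a point-separating family of continuous linear forms are holomorphic.*

**Theorem A4** [12, Chapter VII]. *In a holomorphic family of bounded operators, an isolated algebraically simple eigenvalue and its spectral projection are locally holomorphic. If this eigenvalue is strictly dominant in modulus, it remains so nearby.*

## Appendix B. Proof of Lemma 1

Set $e_j=u^j-j/2$, $\bar e=\sup_je_j^+$ and $J=\sum_j\min(2e_j^+,1)$. From the definitions,
$$U(\omega\sigma)=U(\omega)-J/2+u^+,\qquad U(\omega)\le J\max(\bar e,1/2).\tag{15}$$

We first show that
$$\bar e\le\max(1,J,2u^0).\tag{16}$$
Suppose that $e_j>1$. The ordering gives $e_i\ge e_j-(j-i)/2$ for $i\le j$. If $j\le e_j$, then $u^0=e_0\ge e_j/2$. Otherwise, the integers $i\in[j-e_j,j]$ are nonnegative, there are more than $e_j$ of them, and each satisfies $e_i>1/2$. In that case $J>e_j$. This proves (16).

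Let $\sigma$ be admissible, so that $u^0\le u+1$. By (16),
$$t:=\bar e+|u|\le J+3|u|+2.$$
Since $d_j\ge\max(0,j/2-t)$, we obtain
$$\sum_je^{-\mu d_j}\le2t+C,\qquad\sum_{j\ge k}e^{-\mu d_j}\le Ce^{\mu t}\theta_0^k.$$

For complex numbers $w_j$ with $\Sigma=\sum_j|w_j-1|<\infty$, we have
$$\Big|\prod_jw_j\Big|\le e^\Sigma,\qquad\Big|\prod_jw_j-\prod_{j<k}w_j\Big|\le e^\Sigma\sum_{j\ge k}|w_j-1|.$$
By Assumption 2, both $|q(\omega,\sigma)|$ and $\theta_0^{-k}|q(\omega,\sigma)-q(\pi_k\omega,\sigma)|$ are therefore at most $Ce^{(2c_w+\mu)t-au^2}$.

Choose $\alpha=2(2c_w+\mu+1)$. By (15), multiplying this bound by $W(\omega\sigma)$ gives at most
$$Ce^{-J}e^{C|u|-au^2}W(\omega)\le Ce^{-J}e^{-au^2/2}W(\omega).$$
This proves (2) and (3). Integrating over admissible $\sigma$ yields
$$\frac{QW(\omega)}{W(\omega)}\le Ce^{-J}\int_{u^0-1}^\infty e^{-au^2/2}\,du.$$
By (15) and (16), $\max(J,u^0)\to\infty$ as $U\to\infty$. The right side is thus bounded, and it tends to zero as $U\to\infty$. Since $W$ is bounded on $K_L$, (4) follows. ∎

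## Appendix C. Proof of Lemma 2

Let $\rho_n=\|Q^nW\|_W$. This sequence is submultiplicative. We define $\Lambda=\lim\rho_n^{1/n}$ and identify it with the spectral radius in Step 3.

Restricting the integral to $|u_j|\le1/4$ gives $Q^n1(\varnothing)\ge c^n$ for some $c>0$. Indeed, the infima of $w$ over $\{|x-m|\le1/2\}$, $m\ge1$, are positive by Assumption 1, and their product converges to a positive limit by Assumption 2. Hence $\Lambda>0$.

### Step 1: Loss of memory

Suppose that $\omega_i\to\omega$ in some $K_L$. By Assumptions 1 and 2 and by (3), $q(\omega_i,\sigma)\to q(\omega,\sigma)$ whenever $u\ne u^0-1$. Iterating (2) gives
$$q_n(\omega,\mathbf s)W(\omega\mathbf s)\le C^nW(\omega)\prod_{i=1}^ne^{-au_i^2/2}.\tag{17}$$
By dominated convergence, $Q^Hf$ is continuous whenever $f$ is continuous and $\|f\|_W<\infty$.

We claim that, for $k\ge1$,
$$\int|q_n(\omega,\mathbf s)-q_n(\pi_k\omega,\mathbf s)|\,W((\pi_k\omega)\mathbf s)\,d\mathbf s\le D_n\theta_0^kW(\omega),\qquad D_n=C\sum_{i=0}^{n-1}\theta_0^i\rho_i\rho_{n-1-i}.\tag{18}$$
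Write the difference of products as a telescoping sum. In the term of index $i$, the first $i$ factors are computed from $\omega$ and the last $n-1-i$ from $\pi_k\omega$. The remaining factor compares the state $\omega\sigma_1\cdots\sigma_i$ with its image under $\pi_{k+i}$.

Integrating the last factors gives $\rho_{n-1-i}$. The remaining factor gives $C\theta_0^{k+i}$, by (3) and $W\circ\pi_l\le W$. The first factors give $\rho_iW(\omega)$. This proves (18).

Next, $(\pi_k\omega)\mathbf s=\pi_{k+n}(\omega\mathbf s)$. Therefore
$$Q^Hf(\omega)-Q^Hf(\pi_k\omega)=Q^H(f-f\circ\pi_{k+n})(\omega)+\int\big(q_n(\omega,\mathbf s)-q_n(\pi_k\omega,\mathbf s)\big)H(\mathbf s)f((\pi_k\omega)\mathbf s)\,d\mathbf s.$$
For $|H|\le1$ and $\vartheta\in[\theta_0,1)$, we conclude that
$$\|Q^Hf\|_W\le\rho_n\|f\|_W,\qquad[Q^Hf]_\vartheta\le\vartheta^n\rho_n[f]_\vartheta+D_n\|f\|_W.\tag{19}$$
Since $\limsup D_n^{1/n}\le\Lambda$, the operator $Q$ is bounded on $\mathcal B$ and $r(Q)\le\Lambda$.

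### Step 2: The essential spectral radius

Let $E_nf=f\circ\pi_n$. The definitions give
$$\|f-E_nf\|_W\le\theta^n[f]_\theta,\qquad[f-E_nf]_\theta\le[f]_\theta.$$
By (19),
$$\|Q^n-Q^nE_n\|\le\theta^n(2\rho_n+D_n).$$
To obtain $r_e(Q)\le\theta\Lambda$, it thus suffices to show that $Q^nE_n$ is compact.

We have
$$Q^nE_nf(\omega)=\int q_n(\omega,\mathbf s)f(\varnothing\mathbf s)\,d\mathbf s.$$
By (17) and dominated convergence, the map $\omega\mapsto q_n(\omega,\cdot)W(\varnothing\,\cdot)$ is continuous from $K_L$ to $L^1(S^n)$. The image of the unit ball of $\mathcal B$ is therefore bounded and equicontinuous on each $K_L$. Outside $K_L$, (4) bounds its elements by
$$Q^nW\le\rho_{n-1}QW\le\rho_{n-1}\gamma_LW.$$
By Ascoli's theorem, the image is precompact for $\|\cdot\|_W$.

It is also bounded for $[\cdot]_{\theta_0}$, by (19) and the bound $[E_nf]_{\theta_0}\le2\theta_0^{-n}\|f\|_W$. Finally, for every $m\ge1$ and every function $\varphi$,
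$$[\varphi]_\theta\le2\theta^{-m}\|\varphi\|_W+(\theta_0/\theta)^m[\varphi]_{\theta_0}.$$
The image is therefore precompact in $\mathcal B$.

### Step 3: Existence of an eigenfunction

Iterating (4) gives
$$Q^nW\le\gamma_L^nW+C_L\sum_{i<n}\gamma_L^i\,Q^{n-1-i}1.$$
Since $1\in\mathcal B$, we obtain $\Lambda\le\max(\gamma_L,r(Q))$. Letting $L\to\infty$ shows that $r(Q)=\Lambda$.

The real functions in $\mathcal B$ are stable under taking positive parts, so the cone of nonnegative functions spans them. Theorem A2 provides $h\ge0$ with $Qh=\Lambda h$ and $\|h\|_W=1$.

### Step 4: Irreducibility

Call $\mathbf s$ *strict* for $\omega$ if all its admissibility inequalities are strict. Call a state *simple* if it equals $\varnothing\mathbf s$ for some $\mathbf s$ that is strict for $\varnothing$, possibly of length zero. Simple states are dense in each $K_L$: apply $\pi_k$, and then replace $u^j$ by $u^j-\varepsilon j$.

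Strict tuples form an open set on which $q_n(\omega,\cdot)>0$. Thus, if $f\in\mathcal B$ is nonnegative and $\mathbf s\in S^n$ is strict for $\omega$,
$$f(\omega\mathbf s)>0\quad\Longrightarrow\quad Q^nf(\omega)>0.\tag{20}$$

Fix $\omega$ and a simple state $\xi=\varnothing\sigma_1\cdots\sigma_m$. Let $\mathbf s_n$ consist of $n-m$ particles with displacements $(u^0)^+-i/2$, for $1\le i\le n-m$, followed by $\sigma_1,\dots,\sigma_m$. For large $n$, this tuple is strict for $\omega$. By (15), $U(\omega\mathbf s_n)$ is bounded in $n$. Each coordinate of $\omega\mathbf s_n$ with index at least $m$ tends to $\partial$. Hence
$$\omega\mathbf s_n\to\xi\quad\text{within some }K_L.\tag{21}$$

A nonzero nonnegative $f\in\mathcal B$ is positive at some simple state. By (20) and (21), for every $\omega$,
$$Q^nf(\omega)>0\quad\text{for all large }n.\tag{22}$$
Taking $f=h$ shows that $h>0$ everywhere. ∎

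## Appendix D. Proof of Lemma 3

### Step 1: Lyapunov condition for the transformed kernel

The kernel $Q_h$ is Markov because $Qh=\Lambda h$. Set $\mathcal W=W/h$, and choose $L$ with $\gamma_L\le\Lambda/2$. The continuous positive function $h$ is bounded below on $K_L$, so (4) gives
$$Q_h\mathcal W\le\tfrac12\mathcal W+C\mathbf 1_{K_L}.\tag{23}$$
Hence $Q_h^n\mathcal W\le\mathcal W+2C$. Since $h\le W$, this implies $\rho_n\le C\Lambda^n$, and then $D_n\le C\Lambda^n$. Together with (19), this proves (5).

In particular, the powers of $Q/\Lambda$ are bounded. By Theorem A1, the spectrum of $Q$ on $\{|z|=\Lambda\}$ consists of finitely many eigenvalues, none of which has a nontrivial Jordan block.

### Step 2: The peripheral spectrum

Suppose that $Q\varphi=\zeta\Lambda\varphi$, with $|\zeta|=1$ and $\varphi\in\mathcal B\setminus\{0\}$. Then $\phi=\varphi/h$ is continuous and satisfies $Q_h\phi=\zeta\phi$.

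Let $|\phi|$ attain its maximum over $K_L$ at $\omega_*$, and put $\psi=(|\phi|-|\phi(\omega_*)|)^+$. This function vanishes on $K_L$, satisfies $\psi\le Q_h\psi$, and is bounded by a multiple of $\mathcal W$. By (23), any bound $\psi\le c\mathcal W$ improves to $\psi\le c\mathcal W/2$. So $\psi=0$, and we may normalize $\phi$ so that $|\phi|\le1=\phi(\omega_*)$.

The function $h\big(1-\mathrm{Re}(\bar\zeta^n\phi)\big)$ is a nonnegative element of $\mathcal B$, and its image under $Q^n$ vanishes at $\omega_*$. Fix a simple state $\xi$, and take $\mathbf s_n$ as in (21) with $\omega=\omega_*$. By (20), $\phi(\omega_*\mathbf s_n)=\zeta^n$ for all large $n$.

Letting $n\to\infty$ gives $\zeta^n\to\phi(\xi)$. This forces $\zeta=1$ and $\phi(\xi)=1$. By density, $\phi=1$ everywhere.

Thus $\Lambda$ is algebraically simple, and the rest of the spectrum lies in a smaller disk. This proves (6), with $f\mapsto\nu(f)h$ the spectral projection.

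### Step 3: Positivity of $\nu$

Let $f\in\mathcal B$ be nonnegative and nonzero, and fix $L$. By (22) and compactness, some finite sum $F=\sum_{n\le n_0}Q^nf$ is bounded away from zero on $K_L$. Outside $K_L$, we have $\Lambda h\le QW\le\gamma_LW$. Therefore
$$h\le C_L'F+\gamma_LW/\Lambda$$
for some constant $C_L'$. Apply $\Lambda^{-m}Q^m$, evaluate at $\varnothing$ and let $m\to\infty$. By (5) and (6),
$$h(\varnothing)\le C_L'\,\nu(F)\,h(\varnothing)+C\gamma_L,$$
where $C$ does not depend on $L$. For large $L$, this gives $\nu(F)>0$. Since $\nu(F)=\nu(f)\sum_{n\le n_0}\Lambda^n$, we conclude that $\nu(f)>0$. ∎
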